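\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\RR{{\mathbb{R}}}
\def\Oc{\RR^N\setminus\Omega}
\def\uep{u^\ep}
\def\wep{w^\ep}

\begin{document}

\title[Nonlocal Neumann problems]{How to pass from nonlocal Neumann
problems to the heat equation with an explicit barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cortazar, Elgueta, Rossi and Wolanski proved that rescaled nonlocal
diffusion problems with a prescribed flux approximate the Neumann
problem for the heat equation. We give a short proof of their three
convergence theorems, in which a truncated distance function serves
as the only barrier. The argument also provides rates, and it
improves their $L^1$ convergence to uniform convergence and their
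weak-$*$ convergence to strong convergence in $L^2$.
\end{abstract}

\maketitle

\section{Introduction}

In this note we give a simple proof of the results of Cortazar,
Elgueta, Rossi and Wolanski \cite{CERW} on the nonlocal approximation
of the problem
\begin{equation}\label{heat}
\begin{cases}
u_t=\Delta u&\mbox{in }\Omega\times(0,T),\\
\partial u/\partial\eta=g&\mbox{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0&\mbox{in }\Omega,
\end{cases}
\end{equation}
where $\eta$ is the exterior unit normal.

Fix a continuous radial probability density $J$ on $\RR^N$ that is
positive in $B(0,d)$ and zero elsewhere. The equation $u_t=J*u-u$
describes a population whose members move by jumps with law $J$, see
\cite{F,book}. In the Neumann model of \cite{flux,CERW} the jumps that
would leave $\Omega$ are suppressed, and the flux enters through a
second kernel $G$. Set
$$
J_\ep(\xi)=\frac{C_1}{\ep^N}J\Big(\frac\xi\ep\Big),\quad
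G_\ep(x,\xi)=\frac{C_1}{\ep^N}G\Big(x,\frac\xi\ep\Big),\quad
C_1^{-1}=\frac12\int J(z)z_N^2\,dz.
$$
The rescaled problem is
\begin{equation}\label{nonlocal}
\uep_t=L_\ep\uep+f_\ep\quad\mbox{in }\Omega\times(0,T),
\qquad \uep(\cdot,0)=u_0,
\end{equation}
where
\begin{align*}
L_\ep v(x)&=\frac1{\ep^2}\int_\Omega J_\ep(x-y)\big(v(y)-v(x)\big)\,dy,\\
f_\ep(x,t)&=\frac1\ep\int_{\Oc}G_\ep(x,x-y)\,g(y,t)\,dy.
\end{align*}

Let $\Omega_\ep=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<d\ep\}$
be the boundary layer, and let $\bar x$ be the point of
$\partial\Omega$ nearest to $x\in\Omega_\ep$. The two flux kernels of
\cite{CERW} are
$$
G_1(x,\xi)=-J(\xi)\,\eta(\bar x)\cdot\xi,\qquad G_2(x,\xi)=C_2J(\xi),
$$
with $C_2$ determined by
\begin{equation}\label{C2}
\int_0^d\int_{\{z_N>s\}}J(z)(C_2-z_N)\,dz\,ds=0.
\end{equation}
For both of them $f_\ep$ vanishes outside $\Omega_\ep$.

We assume throughout that $0<\alpha<1$, that $\Omega$ is a bounded
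$C^{2+\alpha}$ domain, and that
$u\in C^{2+\alpha,1+\alpha/2}(\overline\Omega\times[0,T])$ solves
\eqref{heat}. Since $f_\ep$ involves values of $g$ off the boundary,
$g$ has to be extended to $(\Oc)\times[0,T]$. We take it continuous
there and $\alpha$-H\"older in space, uniformly in time. This is less
than the $C^{1+\alpha,(1+\alpha)/2}$ regularity used in \cite{CERW};
see also Remark~\ref{rem}. The letter $C$ and the symbol $O(\cdot)$
involve constants that depend only on $J,\Omega,T,\alpha,u$ and $g$,
and $\ep$ is always small.

\begin{teo}\label{uniform}
Suppose that $g\equiv0$ and $G$ is arbitrary, or that $G=G_1$. Then
$$
\sup_{t\in[0,T]}\|\uep(\cdot,t)-u(\cdot,t)\|_{L^\infty(\Omega)}
\le C\ep^\alpha.
$$
\end{teo}

This contains Theorems 1.1 and 1.2 of \cite{CERW}, which give uniform
convergence for $g\equiv0$ and convergence in $L^1(\Omega)$, uniformly
in time, for $G=G_1$. The next result contains their Theorem 1.3,
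which is its last assertion.

\begin{teo}\label{strong}
Suppose that $G=G_2$. Then $|\uep|\le C$ and
$$
\sup_{t\in[0,T]}\|\uep(\cdot,t)-u(\cdot,t)\|_{L^2(\Omega)}
\le C(\ep^\alpha+\ep^{1/2}).
$$
In particular, $\uep(\cdot,t)\rightharpoonup u(\cdot,t)$ weakly-$*$ in
$L^\infty(\Omega)$ for every $t\in[0,T]$.
\end{teo}

The idea is easiest to see near the left endpoint of an interval
$(0,1)$. The function $\psi(x)=(x-d\ep/2)_+$ is convex, and its corner
is well within jumping range of every point of the layer $(0,d\ep)$.
The operator on the whole line, applied to $\psi$, is therefore
nonnegative everywhere and of order $1/\ep$ in the layer. Suppressing
the jumps to $y<0$ can only increase it, because $\psi$ takes its
minimum there. Hence a source of size $1/\ep$ in the layer has only a
bounded effect on the solution. In any dimension we just replace $x$
by the distance to the boundary. With so much room, a first order
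Taylor expansion in the layer is enough.

Let us compare this with earlier work. From \cite{CERW} we keep the
plan of applying comparison to the equation for $\uep-u$. The function
$b$ of Lemma~\ref{residual} and the role of \eqref{C2} also come from
there. That proof, presented again in \cite[Chapter 3]{book}, takes
its barriers from auxiliary heat equations. It needs an expansion in
the layer to second order, a quadratic approximation of
$\partial\Omega$, a lower bound for the exterior first moment of
$J_\ep$ and, for $G_2$, the dual local and nonlocal evolutions. None
of these is needed here. Shen and Xie \cite{SX} treat semilinear
equations by means of the lemmas of \cite{CERW}. For zero flux,
convergence in integral norms can also be obtained by variational
methods \cite{AMRT} or from the $L^2$ and $L^p$ estimates for the
operator in \cite{AH,AHK}, but these results do not give uniform
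convergence.

Barriers made from the distance function are classical for local
boundary value problems. For other nonlocal operators, barriers that
absorb a truncation error concentrated in a thin layer were used by
Du, Li, Lu and Tian \cite{DLLT} in one dimension and by You, Lu, Trask
and Yu \cite{YLTY} in two. Estimating the layer part of such an error
separately in an energy argument, as we do for $G_2$, is familiar from
the point integral method \cite{SS}. What we add is the barrier of
Lemma~\ref{barrier} and the averaging step in Section~\ref{sec.G2}.

Section~\ref{sec.exist} solves the nonlocal problem.
Theorem~\ref{uniform} is proved in Section~\ref{sec.unif} and
Theorem~\ref{strong} in Section~\ref{sec.G2}.

\section{Existence, uniqueness and comparison}\label{sec.exist}

The operator $L_\ep$ is bounded on $L^\infty(\Omega)$ and on
$L^1(\Omega)$. Thus, for $w_0\in L^\infty(\Omega)$ and
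$F\in C([0,T];L^\infty(\Omega))$, the problem $w_t-L_\ep w=F$,
$w(0)=w_0$ has the solution
$$
w(t)=e^{tL_\ep}w_0+\int_0^te^{(t-\tau)L_\ep}F(\tau)\,d\tau .
$$
It belongs to $C^1([0,T];L^\infty(\Omega))$ and is unique even in
$C([0,T];L^1(\Omega))$. This applies in particular to
\eqref{nonlocal}.

Since $\int J_\ep=C_1$, the operator $L_\ep+C_1\ep^{-2}I$ preserves
nonnegativity. So does its exponential series, and hence so does
$e^{tL_\ep}$. We obtain the comparison principle: \emph{if $w_0\ge0$
and $F\ge0$, then $w\ge0$.} The sign of $G$ plays no role in it.

\section{Uniform convergence in the cases $g\equiv0$ and $G=G_1$}
\label{sec.unif}

We write $d\mu=C_1J(z)\,dz$. This measure is invariant under
orthogonal maps, is carried by $B(0,d)$, and satisfies
$\int z\,d\mu=0$ and $\int z_iz_j\,d\mu=2\delta_{ij}$. The
substitution $y=x+\ep z$ gives
\begin{align*}
L_\ep v(x)&=\frac1{\ep^2}\int_{\{x+\ep z\in\Omega\}}
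\big(v(x+\ep z)-v(x)\big)\,d\mu,\\
f_\ep(x,t)&=\frac1\ep\int_{\{x+\ep z\notin\Omega\}}
\gamma\big(\eta(\bar x)\cdot z\big)\,g(x+\ep z,t)\,d\mu,
\end{align*}
where $\gamma(r)=r$ if $G=G_1$ and $\gamma(r)=C_2$ if $G=G_2$.

We use two standard facts about $C^{2+\alpha}$ domains
\cite[Lemmas 6.37 and 14.16]{GT}. First, $u(\cdot,t)$ extends to
$\RR^N$ with $C^{2+\alpha}$ norm bounded independently of $t$, so
Taylor's formula applies to it along any segment. Second, near
$\partial\Omega$ the point $\bar x$ is unique and the signed distance
to $\partial\Omega$, positive inside, is $C^2$ with gradient
$-\eta(\bar x)$. Truncating it smoothly, we get a bounded function
$\rho\in C^2(\RR^N)$ with bounded first and second derivatives, which
equals the signed distance near $\partial\Omega$ and satisfies
$\Omega=\{\rho>0\}$ and $\Omega_\ep=\{0<\rho<d\ep\}$. Thus
\begin{equation}\label{rho}
\rho(x+\ep z)=\rho(x)+\ep\nabla\rho(x)\cdot z+O(\ep^2),
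\qquad |z|\le d.
\end{equation}

The first lemma is the main point of the proof.

\begin{lema}\label{barrier}
Let $w_t-L_\ep w=F$ and $w(0)=0$, where
$|F|\le A_0+A_1\ep^{-1}\chi_{\Omega_\ep}$ with constants
$A_0,A_1\ge0$. Then $|w|\le C(A_0+A_1)$ in $\Omega\times[0,T]$.
\end{lema}

\begin{proof}
Let $\psi=(\rho-d\ep/2)_+$. Fix $x\in\Omega$ and put
$a=\rho(x)/\ep-d/2$ and $p=\nabla\rho(x)$. If $x+\ep z\notin\Omega$,
then $\psi(x+\ep z)=0\le\psi(x)$, so restoring the suppressed jumps
can only lower $L_\ep\psi(x)$. Together with \eqref{rho}, this gives a
constant $K$, independent of $x$ and $\ep$, such that
\begin{align*}
L_\ep\psi(x)&\ge\frac1{\ep^2}\int_{\RR^N}
\big(\psi(x+\ep z)-\psi(x)\big)\,d\mu\\
&\ge\frac1\ep\int_{\RR^N}\big((a+p\cdot z)_+-a_+\big)\,d\mu-K\\
&=\frac1{2\ep}\int_{\RR^N}\big(|p\cdot z|-|a|\big)_+\,d\mu-K.
\end{align*}
In the last step we used the symmetry $z\mapsto-z$ and the identity
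$(a+r)_++(a-r)_+-2a_+=(|r|-|a|)_+$. The last integral is always
nonnegative, and in $\Omega_\ep$ we have $|p|=1$ and $|a|\le d/2$.
Therefore
$$
L_\ep\psi\ge\frac c\ep\,\chi_{\Omega_\ep}-K,\qquad
c=\frac12\int_{\RR^N}\big(|z_N|-d/2\big)_+\,d\mu>0.
$$
The function
$$
W=A_0t+\frac{A_1}c\big(\sup\rho-\psi+Kt\big)
$$
thus satisfies $W(0)\ge0$ and $W_t-L_\ep W\ge|F|$. By comparison,
$|w|\le W\le C(A_0+A_1)$.
\end{proof}

The error $\wep=\uep-u$ solves
\begin{equation}\label{error}
\wep_t-L_\ep\wep=F_\ep:=L_\ep u+f_\ep-\Delta u,\qquad\wep(0)=0.
\end{equation}
To describe the leading part of $F_\ep$, define
$$
b(s)=\int_{\{z_N>s\}}\big(\gamma(z_N)-z_N\big)\,d\mu,\qquad
\Phi_\ep(x,t)=\frac1\ep\,g(\bar x,t)\,b\Big(\frac{\rho(x)}\ep\Big)
\quad\mbox{for }x\in\Omega_\ep,
$$
and $\Phi_\ep=0$ in $\Omega\setminus\Omega_\ep$.

\begin{lema}\label{residual}
For $G=G_1$ and for $G=G_2$,
$$
|F_\ep-\Phi_\ep|\le C\ep^\alpha\big(1+\ep^{-1}\chi_{\Omega_\ep}\big).
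$$
\end{lema}

\begin{proof}
We omit the variable $t$. If $x\in\Omega\setminus\Omega_\ep$, then
$B(x,d\ep)\subset\Omega$. So $f_\ep(x)=0$, and Taylor's formula with
the moments of $\mu$ gives $L_\ep u(x)=\Delta u(x)+O(\ep^\alpha)$.

Now let $x\in\Omega_\ep$, and write $s=\rho(x)/\ep$,
$\eta=\eta(\bar x)$ and $E=\{z\in B(0,d):x+\ep z\notin\Omega\}$. We
have
$$
u(x+\ep z)-u(x)=\ep\nabla u(\bar x)\cdot z+O(\ep^2)\quad
\mbox{for }|z|\le d,
$$
and $g(x+\ep z)=g(\bar x)+O(\ep^\alpha)$ for $z\in E$. Since
$\int z\,d\mu=0$ and $\Delta u$ is bounded, it follows that
$$
\ep F_\ep(x)=\int_E\big(\gamma(\eta\cdot z)\,g(\bar x)
-\nabla u(\bar x)\cdot z\big)\,d\mu+O(\ep^\alpha).
$$
By \eqref{rho}, $\rho(x+\ep z)/\ep=s-\eta\cdot z+O(\ep)$. Hence,
inside $B(0,d)$, the set $E$ and the half-space $\{\eta\cdot z>s\}$
differ only within a slab $\{|\eta\cdot z-s|\le C\ep\}$. This slab has
$\mu$-measure $O(\ep)$, so we may replace $E$ by the half-space. There
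the components of $z$ orthogonal to $\eta$ integrate to zero by
symmetry, and $\nabla u(\bar x)\cdot z$ may be replaced by
$g(\bar x)\,\eta\cdot z$. We conclude that
$\ep F_\ep(x)=g(\bar x)b(s)+O(\ep^\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
If $g\equiv0$, then $f_\ep=0$ whatever $G$ is, so we may assume
$G=G_1$. Then $b\equiv0$ and $\Phi_\ep=0$. By Lemma~\ref{residual},
Lemma~\ref{barrier} applies to \eqref{error} with
$A_0=A_1=C\ep^\alpha$.
\end{proof}

\section{Convergence in $L^2$ in the case $G=G_2$}\label{sec.G2}

Now $b$ does not vanish, but \eqref{C2} says that
$\int_0^db(s)\,ds=0$. So $\Phi_\ep$ is almost orthogonal to functions
that are constant along normals, and the energy measures how far a
function is from being of this kind.

\begin{proof}[Proof of Theorem \ref{strong}]
Let $v$ solve $v_t-L_\ep v=\Phi_\ep$ with $v(0)=0$. Since
$|\Phi_\ep|\le C\ep^{-1}\chi_{\Omega_\ep}$, Lemmas~\ref{barrier}
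and~\ref{residual} give
$$
|v|\le C,\qquad|\wep-v|\le C\ep^\alpha.
$$
In particular $|\uep|\le C$, and it is enough to show that
$\int_\Omega v^2\le C\ep$ at all times. By the symmetry of $J$,
\begin{equation}\label{energy}
\frac12\frac d{dt}\int_\Omega v^2+\mathcal E=\int_{\Omega_\ep}\Phi_\ep v,
\end{equation}
where
$$
\mathcal E=\frac1{2\ep^2}\int_\Omega\int_\Omega
J_\ep(x-y)\big(v(y)-v(x)\big)^2\,dy\,dx.
$$

Fix $t$. For $\xi\in\partial\Omega$, let $m(\xi)$ be the mean of $v$
over the ball
$$
D_\xi=B\Big(\xi-\frac{d\ep}2\,\eta(\xi),\frac{d\ep}4\Big)\subset\Omega.
$$
If $x\in\Omega_\ep$, then $D_{\bar x}\subset B(x,3d\ep/4)$, and on the
latter ball $J_\ep(x-\cdot)\ge\ep^{-N}/C$. By Jensen's inequality,
$$
\big(v(x)-m(\bar x)\big)^2\le
C\int_\Omega J_\ep(x-y)\big(v(y)-v(x)\big)^2\,dy,
$$
and so $\int_{\Omega_\ep}(v-m(\bar x))^2\,dx\le C\ep^2\mathcal E$.

In the normal coordinates $x=\xi-\ep s\,\eta(\xi)$, with
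$\xi\in\partial\Omega$ and $0<s<d$, the volume element of $\Omega_\ep$
is $\ep(1+O(\ep))\,ds\,dS(\xi)$. In particular
$\int\Phi_\ep^2\le C/\ep$, and the Cauchy--Schwarz inequality yields
$$
\int_{\Omega_\ep}\Phi_\ep\,\big(v-m(\bar x)\big)\,dx
\le C\sqrt{\ep\,\mathcal E}\le\mathcal E+C\ep.
$$
In the same coordinates, because $|m|\le C$ and $\int_0^db=0$,
$$
\int_{\Omega_\ep}\Phi_\ep\,m(\bar x)\,dx
=\int_{\partial\Omega}g\,m\int_0^db(s)\big(1+O(\ep)\big)\,ds\,dS=O(\ep).
$$
Adding the last two estimates and using \eqref{energy}, we get
$\frac d{dt}\int_\Omega v^2\le C\ep$, which proves the $L^2$ bound.

Finally, $\wep(\cdot,t)$ is bounded in $L^\infty(\Omega)$ and tends to
zero in $L^2(\Omega)$. As $L^2(\Omega)$ is dense in $L^1(\Omega)$, it
tends to zero weakly-$*$ in $L^\infty(\Omega)$.
\end{proof}

\begin{rem}\label{rem}
The nonnegative kernel $(G_1)_\ep+\kappa\ep J_\ep$, also considered in
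\cite{CERW}, changes $f_\ep$ by $O(1)\chi_{\Omega_\ep}$. By
Lemma~\ref{barrier} it changes $\uep$ by $O(\ep)$, so
Theorem~\ref{uniform} holds for it too.

The H\"older continuity of the extension of $g$ was used only once, in
Lemma~\ref{residual}. If the extension is merely continuous, with
modulus of continuity $\omega$ near $\partial\Omega\times[0,T]$, both
theorems hold with $\ep^\alpha+\omega(2d\ep)$ in place of
$\ep^\alpha$.
\end{rem}

\end{document}
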